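\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\wt}{\widetilde}
\newcommand{\wh}{\widehat}

\title{Perfect invisibility via infinitely many mirrors}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We surround an arbitrary smooth body in $\R^d$, $d\ge2$, with flat mirrors so that (i) every bounded set meets only finitely many mirrors, and (ii) almost every light ray coming from infinity has the same asymptote in the past and in the future. More generally, we determine all scattering maps of such systems. They are the measure preserving, time reversible bijections of the space of directed lines which send almost no line back along itself.

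We also show that a coating of mirrors accumulating at a sphere turns every sufficiently accurate optical device into an exact one. In particular, the invisibility theorem of Burdzy and Kulczycki holds with zero shift if countably many segments are allowed.
\end{abstract}

\maketitle

\section{Introduction and the main results}\label{intro}

We will construct systems of flat mirrors which act on light in a prescribed way, with no error. The first system is a cloak. It contains a given body, and almost every light ray that arrives from infinity along a line returns to infinity along the same line. We will then replace the identity with any map of lines which is compatible with Liouville's theorem and with time reversal. These systems are unbounded. Our last construction is a bounded coating, which acts exactly on almost all rays except those passing near its rim.

The starting point is a theorem of Burdzy and Kulczycki \cite{BK}. They found finitely many segments in the unit disc such that most rays hit a segment and then leave in their original direction, with a small shift. They asked whether the shift can be zero \cite[Problem 1.2]{BK}. Exact invisibility has been achieved for families of rays of measure zero. There are mirror bodies invisible in one direction \cite{AP}, in two or three directions \cite{PR1,PR2}, and in certain arbitrarily large finite sets of directions \cite{P18}. On the other hand, no bounded body with piecewise smooth boundary is invisible in all directions \cite{PR1}. Plakhov conjectured that the invisible rays of such a body always form a null set \cite[Conjecture 8.2]{P12}; see \cite{G} for four reflections in the plane. A proof of the closely related planar conjecture of Ivrii has just been announced \cite{HHZ}. We will see that Plakhov's conjecture does not extend to infinitely many mirrors and reflections.

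A second source is the problem of describing all that mirrors can do. Plakhov \cite{P09} and Angel, Burdzy and Sheffield \cite{ABS} proved that measure preservation and reversibility are the only restrictions on \emph{weak limits} of reflection laws of rough planar walls. Exact results for one parallel beam are in \cite{PTT}, where it is asked which maps of the space of lines can be realized by mirrors. We answer the measurable version of this question for locally finite systems. In spirit, the answer is a dynamical counterpart of Falconer's digital sundial \cite{F}. For cloaks made of refracting material, see \cite{L}.

Here are the definitions. Let $d\geq 2$ and let $B_r=\{x\in\R^d:|x|<r\}$, with $B_\infty=\R^d$. A \emph{line} is a pair $\ell=(v,w)$ with $|v|=1$ and $w\perp v$; it stands for the directed line $t\mapsto w+tv$. The space $\cL$ of lines inherits its metric $|\ell-\ell'|$ from $\R^{2d}$, and it carries the measure $d\mu=dv\,dw$, which is invariant under isometries of $\R^d$. We write $\iota(v,w)=(-v,w)$ and $\cL_r=\{(v,w):|w|<r\}$. All sets and maps of lines are measurable, and relations between them are understood up to null sets.

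A \emph{mirror} is a closed flat $(d-1)$-dimensional disc which reflects on both sides. In the plane it is a segment. A \emph{body} is a compact domain with smooth reflecting boundary; it may be disconnected or empty. For $0<R\le\infty$, a \emph{system} in $B_R$ consists of a body and a family of mirrors, pairwise disjoint and contained in $B_R$, such that each compact subset of $B_R$ meets finitely many mirrors. The system is \emph{finite} if it has finitely many mirrors.

A \emph{ray} is a maximal unit speed billiard trajectory $x(t)$ in $B_R$, taken up to a shift of time. We will use the following classical facts (see \cite[Ch.~6]{CFS} and \cite[Ch.~1]{P12}). The billiard flow preserves the volume $dx\,dv$, and hence the flux through a hypersurface; this flux is the measure $\mu$. Trajectories which hit an edge, have a tangency, or have infinitely many reflections in finite time within a compact subset of $B_R$ form a null set, and we discard them. Almost every ray entering a finite system leaves it.

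A ray \emph{escapes} if $|x(t)|\to R$ in the future. If, in addition, the lines along which it travels converge, their limit is its \emph{outgoing line}. The \emph{incoming line} is defined in the same way in the past. For $R=\infty$ these are the asymptotes of the ray. For $R<\infty$ they are the lines along which the ray continues outside the ball, with continuous position and velocity. Escaping rays carry a natural measure $\nu$. If all rays in a set $\Gamma$ meet $B_r$, $r<R$, then $\nu(\Gamma)$ is the $\mu$-measure of the set of lines along which they leave $B_r$ for the last time. By conservation of flux, this does not depend on $r$.

\begin{definition}
A system $F$ in $B_R$ is \emph{complete} if $\nu$-almost every escaping ray has an incoming and an outgoing line, and the outgoing line gives an isomorphism, modulo null sets, between the measure space of escaping rays and $(\cL_R,\mu)$. The \emph{scattering map} $S_F$ then takes the incoming line of a ray to its outgoing line.
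\end{definition}

This is asymptotic completeness in the almost everywhere sense that is customary in classical scattering theory (compare \cite{H}). Finite systems are complete, and for them $S_F$ is the usual scattering map.

\begin{theorem}\label{cloak}(Perfect cloak)
For every body $K\subset\R^d$ there exists a complete system $F$ in $\R^d$ with body $K$ such that $S_F\ell=\ell$ for almost every line $\ell$.
\end{theorem}

This is a special case of the next result. A map $T:\cL_r\to\cL_r$, $0<r\le\infty$, will be called \emph{admissible} if it is a measure preserving bijection, $T\iota T=\iota$, and $T\ell\ne\iota\ell$ for almost all $\ell$. Equivalently, $T\iota$ is a measure preserving involution without fixed points. No continuity is required.

\begin{theorem}\label{sundial}(Optical sundial)
Let $K$ be a body. A map $T:\cL\to\cL$ is the scattering map of a complete system $F$ in $\R^d$ with body $K$ if and only if it is admissible.
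\end{theorem}

Our bounded construction is the following.

\begin{theorem}\label{coating}(Exact coating)
For every $\rho\in(0,1)$ there exists $\delta>0$ with the following property. Let $T:\cL_\rho\to\cL_\rho$ be admissible and let $F_0$ be a finite system in $B_\rho$ such that
\begin{align}\label{close}
\mu(\{\ell\in\cL_\rho:|S_{F_0}\ell-T\ell|>\delta\})<\delta .
\end{align}
Then one can add mirrors in the shell $\rho<|x|<1$ and obtain a complete system $F$ in $B_1$ with $S_F=T$ almost everywhere on $\cL_\rho$.
\end{theorem}

In both theorems $T$ is also an almost everywhere limit of the ordinary scattering maps of finite parts $F\cap B_r$ of the one system $F$, and solid ellipsoids may be used instead of flat mirrors. See Remark \ref{extras}.

\begin{corollary}\label{cor}
\begin{enumerate}[(i)]
\item For every $\eps>0$ there exists a complete system $F$ in $B_1$, with empty body, such that all $\ell\in\cL_1$ outside a set of measure $\eps$ meet $F$ and satisfy $S_F\ell=\ell$.
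\item Let $K$ be a body, let $\rho\in(0,1)$, and let $T:\cL\to\cL$ be admissible and equal to the identity outside $\cL_r$ for some $r<\infty$. For all large $R<\infty$ there exists a complete system $F$ in $B_R$ with body $K$ such that $S_F=T$ on $\cL_{\rho R}$.
\end{enumerate}
\end{corollary}

Part (i) answers the question of Burdzy and Kulczycki positively for countably many segments. For finitely many segments the answer is negative, by the first part of the next elementary proposition. Its other parts show that the cloak in Theorem \ref{cloak} has to be unbounded, even if we tolerate a small set of exceptional rays.

\begin{proposition}\label{nogo}
\begin{enumerate}[(i)]
\item In a system with empty body, the lines that are both the incoming and the outgoing line of a ray with a finite, nonzero number of reflections form a null set.
\item If $R<\infty$, the only complete system in $B_R$ with $S_F=\mathrm{id}$ is the empty one.
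\item If $R<\infty$, $F$ is a complete system in $B_R$ with body $K$, and $H$ is a hyperplane, then $\mu(\{\ell:S_F\ell\neq\ell\})\ge\mu(\{\ell:\ell\text{ meets }H\cap\operatorname{int}K\})$.
\end{enumerate}
\end{proposition}

Light is delayed in our cloak, and we have no bound on the delay.

\begin{problem}
Given $\eps>0$, can the system in Theorem \ref{cloak} be chosen so that almost every ray is delayed by less than $\eps$?
\end{problem}

Section \ref{blinds} contains the basic component, a cloud of mirrors which reflects a given open set of lines and is nearly invisible to all others. In Section \ref{exch} we use it to exchange two bundles of light near a sphere. In Section \ref{steer} we combine exchanges into layers which move most rays by a small amount and a few rays by a large amount. In Section \ref{onion} we nest infinitely many layers, each correcting the errors of the previous one, and prove the theorems. The negative statements are proved in Section \ref{limits}.

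\section{Venetian blinds}\label{blinds}

Let $\omega$ be the volume of the unit ball in $\R^{d-1}$. Our first lemma is a Venetian blind construction. The digit expansion in it is modelled on those used for Kakeya sets in \cite{S,W}, and the substitution step follows \cite[Remark 5.1]{BK}. We omit one digit, which keeps the pieces from shading each other in the directions that we care about.

\begin{lemma}\label{balls}
Let $V$ and $W$ be nonempty compact sets of unit vectors. Suppose that every $u\in W$ lies in a hyperplane through $0$ disjoint from $V$. There exists $c>0$ such that for every $\eta>0$ the closed unit ball contains a finite number $N$ of closed balls, of a common radius $s$, with the following properties.
\begin{enumerate}[(i)]
\item $Ns^{d-1}\geq c$.
\item No line with direction in $V$ meets two of the balls.
\item For every $u\in W$, the projection of their union on $u^\perp$ has measure at most $\eta$.
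\end{enumerate}
\end{lemma}

\begin{proof}
Note that (ii) implies $Ns^{d-1}\le1$. Given families of balls for $W_1$ and $W_2$, replace each ball of the first family with a homothetic copy of the second. The numbers $Ns^{d-1}$ multiply, (ii) persists, and (iii) holds for $W_1\cup W_2$. By compactness, it is therefore enough to treat a neighborhood, independent of $\eta$, of one vector $u\in W$. Choose orthonormal coordinates and $b\in(0,1/2]$ so that $u=(1,0,\dots,0)$ and $|v_2|\ge2b$ on $V$.

Let $m\ge3$ and $\tau=m^{-m}$. For $j_1,\dots,j_m\in\{0,1,\dots,m-2\}$ put
\begin{align*}
t=\sum_{k=1}^m j_km^{-k},\qquad h=\sum_{k=1}^m \frac km\, j_km^{-k}.
\end{align*}
If two sequences of digits first differ in place $k$ then the differences of these sums satisfy
\begin{align*}
|\Delta t|\ge \frac{m^{-k}}{m-1},\qquad
\Big|\Delta h-\frac km\Delta t\Big|\le\sum_{i\ge1}\frac im(m-2)m^{-k-i}\le\frac{m^{-k}}{m-1}.
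\end{align*}
Hence $|\Delta h|\le2|\Delta t|$. Take the balls of radius $s=b\tau/5$ centered at the points
\begin{align*}
\big(t,\ \tfrac b3(h-\tfrac t2),\ y\big),\qquad y\in(\tau\mathbb Z\cap[0,1))^{d-2}.
\end{align*}
There are $(m-1)^m\tau^{2-d}\ge\tau^{1-d}/4$ of them, which gives (i).

The difference $z$ of two centers satisfies $|z|\ge\tau$ and $|z_2|\le b|z|$. If a line with direction in $V$ met both balls, we would have $|z_2|\ge 2b(|z|-2s)-2s\ge2b|z|-4s$. Then $b\tau\le4s$, which is false. This proves (ii).

Let $q\in[0,1]$ and choose $k\in\{1,\dots,m\}$ with $|q-k/m|\le1/m$. In the sum $h-qt=\sum_i(i/m-q)j_im^{-i}$, the terms with $i<k$ give at most $m^{k-1}$ different values. The remaining terms contribute at most $\sum_{i\ge0}(i+1)m^{-k-i}\le4m^{-k}$ in absolute value. If $u'$ is a unit vector with $|u'_2|\le(b/6)|u'_1|$ then $u_2'/u_1'=(b/3)(q-1/2)$ for some $q\in[0,1]$. The functional $x_2-(u_2'/u_1')x_1$ vanishes on $u'$ and equals $(b/3)(h-qt)$ at the centers. It maps the union of the balls into $m^{k-1}$ intervals of length $O(m^{-k})$. So the projection on $(u')^\perp$ has measure $O(1/m)$, uniformly in $u'$. We finish by taking $m$ large and shrinking the picture by a factor depending only on $d$.
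\end{proof}

\subsection{Selective mirror}

The reflection in a hyperplane $H$, acting on points, directions or lines, will be denoted $\sigma_H$.

\begin{definition}
Choose orthonormal coordinates in which $H=\{x_d=0\}$. Let $Q\subset H$ be a closed cube, and let $C\subset\R^{d-1}$ be a product of nondegenerate compact intervals which do not contain $0$. The set $P$ of lines which meet $Q$ and have direction $(p,1)/|(p,1)|$ with $p\in C$ is called a \emph{box} on $H$. We put $\wh P=P\cup\sigma_HP\cup\iota P\cup\iota\sigma_HP$.
\end{definition}

The invisible mirror of \cite[Theorem 1.3]{BK} serves one direction. We need one that serves a whole box.

\begin{proposition}\label{selective}
Let $P$ be a box on $H$. For every $k\geq1$ there exists a finite family $M^k$ of disjoint mirrors, parallel to $H$ and lying within $1/k$ of $Q$, such that the following holds outside a set of lines of measure $1/k$.
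\begin{enumerate}[(i)]
\item Lines not in $\wh P$ miss $M^k$.
\item The ray arriving along $\ell\in\wh P$ has an odd number of reflections, all within $1/k$ of the point $\ell\cap H$.
\end{enumerate}
\end{proposition}

\begin{proof}
We may assume that $C=\prod[\alpha_i,\beta_i]$ with $\alpha_i>0$. Let $V$ be the set of directions of lines in $\wh P$. If $q\notin C\cup(-C)$ then $(q,1)$ lies in a hyperplane through $0$ which misses $V$. Indeed, if $|q_i|\notin[\alpha_i,\beta_i]$ for some $i$, take $\{x_i=q_ix_d\}$. Otherwise $q_iq_j<0$ for some $i,j$, and we take $\{q_jx_i=q_ix_j\}$.

Fix $\eta>0$. Choose a compact set $W$ of directions not parallel to $H$, disjoint from $V$, so that the directions outside $V\cup W$ have measure less than $\eta$. Let $c$ be given by Lemma \ref{balls}, and let
\begin{align*}
\Lambda=2+2\max_{p\in C}|p|,\qquad \lambda=\exp(-\omega\Lambda^{d-1}).
\end{align*}
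Choose an integer $n>1/(\eta\lambda c\omega)$. Take a family of balls from Lemma \ref{balls} and let $D$ be the union of their equatorial discs parallel to $H$. Its area lies between $c\omega$ and $\omega$. By part (iii) of the lemma, we can arrange that the shadow of $D$ on $H$ in each direction from $W$ has area less than $\eta/n$.

Take $n$ independent Poisson processes of intensity $1$ in $\R^{d-1}$. In each, keep the points which have no other point within distance $\Lambda$. The kept points form a stationary process of intensity $\lambda$. The $j$-th \emph{sheet} is the union of the sets $D+(y,jL)$ over the kept points $y$ of the $j$-th process. Here $L$ is chosen so that $(L-2)\min_{p\in C}|p|>4\Lambda$. A fixed line with direction in $W$ meets some sheet with probability less than $\eta$.

Consider a ray with direction in $V$. Its direction stays in $V$, and the component of its velocity parallel to $H$ never changes. During one passage through a slab $|x_d-jL|\le1$, it is reflected at most once. This follows from Lemma \ref{balls} (ii) for discs in the same copy of $D$, and from the choice of $\Lambda$ for different copies. By stationarity, the probability of a reflection for a given entry point is $\theta=\lambda\operatorname{area}(D)$, and $\lambda c\omega\le\theta\le\lambda\omega<1$.

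The passage depends only on the Poisson points within $2\Lambda$ of the entry point. Before the next passage, the ray advances by more than $4\Lambda$ in a fixed direction parallel to $H$. So successive passages explore disjoint regions, and each ends in a reflection with probability $\theta$, independently of the earlier ones.

This is the pile of plates of Stokes \cite{St}. The probability $t_n$ of getting through $n$ sheets satisfies $t_0=1$ and $t_{n+1}=(1-\theta)t_n/(1-\theta(1-t_n))$. Therefore
\begin{align*}
t_n=\frac{1-\theta}{1+(n-1)\theta}\le\frac1{n\theta}<\eta .
\end{align*}
The number of passages is almost surely finite. So with probability at least $1-\eta$ the ray leaves on the side from which it came, after an odd number of reflections.

Now shrink everything by a factor $\tau$, and keep only the copies of $D$ whose centers project into $Q$. For a fixed line, consider the upper limit as $\tau\to0$ of the probability that (i) or (ii) fails. It is at most $\eta$ for lines with direction in $V$ through the interior of $Q$, and for lines with direction in $W$. It is $0$ for lines with direction in $V$ that miss $Q$. All lines which fail meet a fixed bounded set. By Fatou's lemma, their expected measure for small $\tau$ is at most $c_1\eta$, where $c_1$ depends only on $P$. It remains to take $\eta<1/(c_1k)$ and choose a realization.
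\end{proof}

\section{Exchanging bundles of light}\label{exch}

Let $Z(r,r')=\{x:r<|x|<r'\}$. A \emph{layer} in $Z(r,r')$ is a finite family $M$ of disjoint mirrors contained in this shell. For $\ell=(v,w)$, let $\ell^+=\{w+tv:t\ge0\}$. Launch a ray from $w$ in direction $v$, in the presence of $M$ alone. We call $\ell$ \emph{transmitted} if this ray has finitely many reflections and satisfies $x(t)\cdot x'(t\pm)>0$ for all $t>0$. The lines along which it travels form the \emph{track} of $\ell$, and the last of them is denoted $U_M\ell$. We call $\ell$ \emph{untouched} if $\ell^+$ misses $M$.

The map $U_M$ is injective, because $w$ is the first point of the reversed ray at which $x\cdot x'=0$. It preserves $\mu$. Lines outside $\cL_{r'}$ are untouched, and transmitted lines of $\cL_{r'}$ stay in $\cL_{r'}$. If a layer $M'$ lies in a shell outside that of $M$ then $U_{M\cup M'}=U_{M'}U_M$ wherever the right side is defined. In particular, the measures of exceptional sets add up when layers are nested.

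For a finite system $F$, let $J_F=S_F\iota$. This map takes the outgoing line of a ray to the outgoing line of the reversed ray. It is a measure preserving involution. It has no fixed points, since the rays with a perpendicular reflection form a null set. If $F\subset B_r$, $M$ is a layer in $Z(r,r')$, and both $\ell$ and $J_F\ell$ are transmitted by $M$, then
\begin{align}\label{conj}
J_{F\cup M}\,U_M\ell=U_M\,J_F\ell .
\end{align}

Let $e_r(\ell)$ be the point where $\ell\in\cL_r$ leaves $B_r$. For a function $f$ on $\cL_r$, the \emph{exit distribution} $e_r[f]$ is the image of $f\mu$ under $e_r$. We write $e_r[A]=e_r[\one_A]$.

\subsection{Matching by reflections}

Fix $r>0$ and disjoint sets $A,A'\subset\cL_r$ with $e_r[A]=e_r[A']$. For $0<s<r$, let $\cO_H(s)$ be the open set of lines $(v,w)$ that cross $H$ transversally at a point $x\in Z(s,r)$ with $x\cdot v>0$ and $x\cdot\sigma_Hv>0$. An \emph{$s$-matching} is a countable family of hyperplanes $H_i$ and disjoint sets $A_i\subset A\cap\cO_{H_i}(s)$ such that the sets $\sigma_{H_i}A_i$ are disjoint subsets of $A'$. Its \emph{size} is $\sum\mu(A_i)$.

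\begin{lemma}\label{matching}
For every $s\in(0,r)$ there are $s$-matchings of size arbitrarily close to $\mu(A)$.
\end{lemma}

\begin{proof}
Let $\ell(x,v)$ be the line through $x$ with direction $v$, and let
\begin{align*}
\Phi f(x)=\int_{|v|=1} f(\ell(x,v))\,(v\cdot x/|x|)_+\,dv .
\end{align*}
We need three properties of this operator.

(a) On the sphere $|x|=t\le r$, the function $\Phi f$ is the density of $e_t[f\one_{\cL_t}]$. So $\int_{|x|=t}|\Phi f|\le\|f\|_1$. Approximating $f\in L^1(\cL_r)$ by continuous functions, we see that $\Phi f(t\,\cdot)\to\Phi f(r\,\cdot)$ in $L^1$ of the unit sphere as $t\uparrow r$.

(b) The operator $\Phi:L^2(\cL_r)\to L^2(B_r)$ is compact. This is a simple case of velocity averaging \cite{GLPS}. Indeed, $\Phi^*g(\ell)$ is the integral of $g$ along $\ell$ with a weight between $0$ and $1$. In polar coordinates we see that $\Phi\Phi^*$ has a kernel bounded by $2|x-y|^{1-d}$, and weakly singular operators on $B_r$ are compact.

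(c) If $\min(\Phi\one_E,\Phi\one_{E'})>0$ on a subset of $Z(s,r)$ of positive volume, then $\mu(E\cap\cO_H(s)\cap\sigma_HE')>0$ for some $H$. To see this, consider the triples $(x,v,v')$ with $x\in Z(s,r)$, $x\cdot v>0$, $x\cdot v'>0$, $\ell(x,v)\in E$ and $\ell(x,v')\in E'$. They form a set of positive measure. Replace $v'$ with the variable $u=(v-v')/|v-v'|$; for fixed $v$ this is a diffeomorphism onto a hemisphere. By Fubini's theorem, some values of $u$ and $x\cdot u$ give a section of positive measure. They determine $H$.

Let $\alpha(s)$ be the supremum of the sizes of $s$-matchings. It decreases to a limit $\alpha$ as $s\uparrow r$. Suppose that $\beta:=\mu(A)-\alpha>0$. Take $s_k\uparrow r$ and $s_k$-matchings with sizes tending to $\alpha$. Let $E_k\subset A$ and $E_k'\subset A'$ be the unmatched parts. Along a subsequence, their indicators converge weakly in $L^2$ to functions $f$ and $f'$. The exit points of two matched lines are within $2(r^2-s_k^2)^{1/2}$ of each other. Hence $e_r[f]=e_r[f']$, and this measure has mass $\beta$.

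By (a), for all $s$ close enough to $r$,
\begin{align*}
\int_{Z(s,r)}\min(\Phi f,\Phi f')>\tfrac12\beta(r-s).
\end{align*}
Fix such an $s$. By (b), the same inequality holds with $\one_{E_k}$ and $\one_{E'_k}$ in place of $f$ and $f'$, for large $k$. Extend the $k$-th matching to an $s$-matching to which no set of positive measure can be added. This can be done by adding, at each step, a set with at least half of the supremum of the available measures. Let $\gamma$ be the size added, and let $E,E'$ be the parts still unmatched. By (c), almost everywhere in $Z(s,r)$,
\begin{align*}
\min(\Phi\one_{E_k},\Phi\one_{E_k'})\le\Phi\one_{E_k\setminus E}+\Phi\one_{E_k'\setminus E'}.
\end{align*}
By (a), the integral of the right side is at most $2\gamma(r-s)$. So $\gamma\ge\beta/4$. Letting $k\to\infty$, we get $\alpha(s)\ge\alpha+\beta/4$ for all $s$ near $r$, which contradicts the definition of $\alpha$.
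\end{proof}

\subsection{The exchange}

We will use a simple observation. Suppose that measure preserving injections $U_k$ converge in measure on a set $E$, $\mu(E)<\infty$, to a measure preserving injection $U$. They may be undefined on sets whose measures tend to $0$. Then
\begin{align}\label{sets}
\mu(\{\ell\in E:U_k\ell\notin UE\})\to0 .
\end{align}
Indeed, if $O\supset UE$ is open then $\mu(\{\ell\in E:U_k\ell\notin O\})\to0$, and the lines sent into $O\setminus UE$ have measure at most $\mu(O\setminus UE)$, which can be made small.

\begin{definition}
A \emph{task} is a finite family of pairs of sets of lines $(X^c,Y^c)$ such that the $X^c$ are disjoint, the $Y^c$ are disjoint, and $\mu(X^c)=\mu(Y^c)<\infty$. The index $c$ is called a \emph{color}. A layer $M$ \emph{performs} the task with error $\eta$ if, outside a set of measure less than $\eta$, all lines are transmitted and $U_M$ takes each $X^c$ into $Y^c$. It \emph{acts on} a set $G$ with error $\eta$ if, outside such a set, lines not in $G$ are untouched, and lines in $G$ are transmitted into $G$ with tracks in the $\eta$-neighborhood of $G$.
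\end{definition}

\begin{proposition}\label{exchange}
Let $A,A'\subset\cL_r$ be disjoint, with $e_r[A]=e_r[A']$. For all $s\in(0,r)$ and $\eta>0$ there is a layer in $Z(s,r)$ which acts on $A\cup A'$ and performs the task $\{(A,A'),(A',A)\}$, with error $\eta$.
\end{proposition}

\begin{proof}
Take a nearly full $s$-matching and keep finitely many of its sets. Approximate each of them by a finite disjoint union of boxes contained in the corresponding $\cO_H(s)$. Then translate each box slightly, together with its hyperplane, to make the hyperplanes distinct. We obtain boxes $P_i\subset\cO_{H_i}(s)$ on distinct hyperplanes $H_i$ such that, with $\sigma_i=\sigma_{H_i}$,
\begin{align*}
\Big\|\sum_i\one_{P_i}-\one_A\Big\|_1+\Big\|\sum_i\one_{\sigma_iP_i}-\one_{A'}\Big\|_1<\eta/4 .
\end{align*}
Let $\cN$ be the set where one of these two differences is nonzero, and let $E_i=P_i\cup\sigma_iP_i$. Then $\mu(\cN)<\eta/4$ and $\sum_i\mu(E_i\cap\cN)<\eta/2$. Let $E_i'=E_i\setminus(\cN\cup\sigma_i\cN)$. Outside a set of measure less than $3\eta/4$, each line is of one of two kinds. Either it belongs neither to $A\cup A'$ nor to any $E_j$, or it belongs to some $E_i'$ and to no $E_j$ with $j\ne i$. The reflection $\sigma_i$ interchanges $E_i'\cap A$ and $E_i'\cap A'$.

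Let $M_i^k$ be given by Proposition \ref{selective} for $P_i$, and let $M^k=\bigcup_iM_i^k$. This lies in $Z(s,r)$ for large $k$. Below, ``most'' means all except for a set whose measure tends to $0$ as $k\to\infty$. We claim that
\begin{align}\label{miss}
\ell^+\cap M_j^k=\emptyset\quad\text{for most }\ell\notin E_j .
\end{align}
For $\ell\notin\iota E_j$ this is Proposition \ref{selective} (i). A line in $\iota E_j$ crosses $H_j$ while approaching the origin, so $\ell^+$ has positive distance from $H_j$. This proves the claim, and shows that most lines of the first kind are untouched.

Now follow $\ell\in E_i'$ in the presence of $M_i^k$ alone. For most $\ell$, the ray makes a zigzag within $1/k$ of $\ell\cap H_i$, alternating between the directions of $\ell$ and $\sigma_i\ell$, and ending with the latter. Both directions point away from the origin. So $\ell$ is transmitted, its track is close to $\{\ell,\sigma_i\ell\}$, and its final line tends to $\sigma_i\ell$ in measure. By \eqref{sets}, most lines of $E_i'\cap A$ end in $E_i'\cap A'$, and conversely.

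The families $M_j^k$, $j\ne i$, do not interfere with most of these rays. They miss the first and the last segment by \eqref{miss}, since the final line is a measure preserving function of $\ell$. They miss the zigzag because $\ell\cap H_i\notin H_j$ for almost all $\ell$.

So $M^k$ has the required properties for large $k$, except that its discs may cross. By Vitali's theorem, $M^k$ is a countable disjoint union of closed discs, up to a set of zero area. Almost every transmitted ray is reflected only in the interiors of finitely many of these discs. We keep a sufficiently large finite subfamily.
\end{proof}

\section{Steering light rays}\label{steer}

An exchange changes directions but hardly changes positions. To change both, we will turn the rays on several concentric spheres. For $r<r'$, the map $(e_r,e_{r'})$ identifies $\cL_r$ with the open set of pairs $(x,y)$ such that $|x|=r$, $|y|=r'$ and $x\cdot(y-x)>0$. In these coordinates $\mu$ has the positive, continuous and bounded density
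\begin{align*}
g(x,y)=\frac{(v\cdot x)(v\cdot y)}{rr'|x-y|^{d-1}},\qquad v=\frac{y-x}{|y-x|}.
\end{align*}

The next lemma allows us to steer at random. It is a version with several colors of a theorem of Lorentz and Kellerer (see \cite{GKRS}), and we give the standard extreme point proof.

\begin{lemma}\label{pure}
Let $r<r'$, $G\subset\cL_r$, and let $f^1,\dots,f^m\ge0$ satisfy $\sum f^c\le\one_G$. There are disjoint sets $A^c\subset G$ with $e_r[A^c]=e_r[f^c]$ and $e_{r'}[A^c]=e_{r'}[f^c]$.
\end{lemma}

\begin{proof}
After adding one function, we may assume that $\sum f^c=\one_G$. All such families with the given exit distributions form a convex weak-$*$ compact set. Take an extreme point. Suppose that it does not consist of indicators. Then there are two colors $c\ne c'$, a number $\beta>0$, and a set $E$ of positive measure in a product of coordinate charts of the two spheres, on which $f^c$, $f^{c'}$ and the density of $\mu$ exceed $\beta$. Translations are continuous in $L^1$. So there are small nonzero vectors $a,b$ and a set $E_0$ of positive measure such that $E_0$, $E_0+(a,0)$, $E_0+(a,b)$ and $E_0+(0,b)$ are disjoint subsets of $E$. Lebesgue measure on these four sets, with alternating signs, has zero marginals. A small multiple of it, of either sign, can be added to $f^c\mu$ and subtracted from $f^{c'}\mu$. This contradicts extremality.
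\end{proof}

Let $0<r_0<r_1<\dots<r_N$. A \emph{route} is a sequence $(x_1,\dots,x_N)$ with $|x_k|=r_k$ and $x_k\cdot(x_{k+1}-x_k)>0$. Its $k$-th \emph{leg} is the line from $x_k$ to $x_{k+1}$.

\begin{lemma}\label{routes}
Let $G\subset\cL$ and consider a task with $X^c\subset G\cap\cL_{r_1}$ and $Y^c\subset G\cap\cL_{r_N}$. Suppose that there are measures $\pi^c$ on routes with the following properties.
\begin{enumerate}[(i)]
\item Under $\pi^c$, the points $x_1$ and $x_N$ have distributions $e_{r_1}[X^c]$ and $e_{r_N}[Y^c]$.
\item Under $\sum_c\pi^c$, the distribution of each leg is at most $\one_G\mu$.
\end{enumerate}
Then there are layers in $Z(r_0,r_N)$ which act on $G$ and perform the task, with arbitrarily small error.
\end{lemma}

\begin{proof}
For $0<k<N$, apply Lemma \ref{pure}, with radii $r_k$ and $r_{k+1}$, to the densities of the $k$-th leg under the measures $\pi^c$. We get disjoint sets $A_k^c\subset G\cap\cL_{r_k}$. Let $A_0^c=X^c$ and $A_N^c=Y^c$. Then $e_{r_k}[A^c_{k-1}]=e_{r_k}[A_k^c]$ for $1\le k\le N$. It is enough to find, for each $k$, a layer in $Z(r_{k-1},r_k)$ which acts on $G$ and performs the task $(A_{k-1}^c,A_k^c)$ with small error.

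Add a color for the complements, so that both families become partitions of $G\cap\cL_{r_k}$. We put the colors in place one at a time. Suppose that color $c$ currently occupies $E$ and should occupy $E'$. Then $E\setminus E'$ and $E'\setminus E$ have the same exit distribution at radius $r_k$. Split $E'\setminus E$ according to the current colors. Split $E\setminus E'$ into pieces with the same exit distributions; this is possible by Lemma \ref{pure}, applied to densities on $E\setminus E'$ which depend only on $e_{r_k}$. Exchange the corresponding pieces. Now $c$ is in place, the colors treated earlier have not moved, and no color has changed its exit distribution.

This gives a finite list of exchanges within $G$. We realize them in order by Proposition \ref{exchange}, each in a shell $Z(s,r_k)$ lying outside all the mirrors placed so far.
\end{proof}

\subsection{Small corrections}

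Every line near a given ray is already occupied by another ray, so there is no free room for a detour. We will create it by giving up a small fraction of the rays, and by blurring the others on a scale much larger than the required correction.

\begin{lemma}\label{small}
Let $0<\rho\le r<r'$ and $\eps>0$. There exists $\delta>0$ with the following property. Consider a task in which each $X^c\cup Y^c$ is a subset of $\cL_\rho$ of diameter at most $\delta$. There is a task $(\wt X^c,\wt Y^c)$ with $\wt X^c\subset X^c$, $\wt Y^c\subset Y^c$ and $\sum\mu(X^c\setminus\wt X^c)<\eps$ which, for every $\eta>0$, is performed with error $\eta$ by a layer in $Z(r,r')$. Outside a set of measure $\eta$, lines not in $\cL_\rho$ are untouched by this layer, and each $\ell\in\cL_\rho$ is transmitted into $\cL_\rho$ with track within $\eps$ of $\ell$.
\end{lemma}

\begin{proof}
Choose finitely many disjoint open sets $G_i\subset\cL_\rho$ of diameter less than $\eps/2$, and compact sets $C_i\subset G_i$ with $\mu(\cL_\rho\setminus\bigcup C_i)<\eps/2$. Choose $\lambda\in(0,1)$ with $(1-\lambda)\mu(\cL_\rho)<\eps/2$. If $X^c$ is null or meets no $C_i$, let $\wt X^c=\wt Y^c=\emptyset$. Assign every other color to an index $i$ such that $X^c$ meets $C_i$. For small $\delta$ we then have $X^c\cup Y^c\subset G_i$. We reserve a separate subshell of $Z(r,r')$ for each $i$, and build in it a layer acting on $G_i$. The union of these layers will satisfy the lemma.

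Fix $i$ and radii $r_0<r_1<r_2<r_3$ in its subshell. For each color assigned to $i$, use Lemma \ref{pure} to choose $\wt X^c\subset X^c$ and $\wt Y^c\subset Y^c$ with
\begin{align*}
e_{r_1}[\wt X^c]=\lambda e_{r_1}[X^c],\qquad e_{r_3}[\wt Y^c]=\lambda e_{r_3}[Y^c].
\end{align*}
Pick $z^c\in e_{r_2}(X^c)$. The map $e_{r_2}$ is Lipschitz on $\cL_\rho$, say with constant $L$, so $e_{r_2}(X^c\cup Y^c)$ lies within $L\delta$ of $z^c$. Let $\pi^c$ have mass $\lambda\mu(X^c)$ and make $x_1,x_2,x_3$ independent. The points $x_1$ and $x_3$ have the distributions displayed above. The point $x_2$ is uniform in the cap $\{y:|y|=r_2,\ |y-z^c|<\theta\}$, whose area we denote $a(\theta)$.

Use the coordinates $(e_{r_1},e_{r_2})$. Since the $X^c$ are disjoint, the density of the first leg under $\sum\pi^c$ at $(x,y)$ is
\begin{align}\label{blur}
\frac\lambda{a(\theta)}\sum_{c:\,|z^c-y|<\theta}\int\one_{X^c}(x,y')g(x,y')\,dy'
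\le\frac\lambda{a(\theta)}\int_{|y'-y|<\theta+L\delta}g(x,y')\,dy' .
\end{align}
For $\delta\le\theta$, the left side vanishes unless $(x,y)$ is within $O(\theta)$ of $C_i$. We choose $\theta$ so small that for such $(x,y)$ all pairs $(x,y')$ in the last integral belong to $G_i$ and satisfy $g(x,y')\le\lambda^{-1/2}g(x,y)$. Then we choose $\delta\le\theta$ so that $a(\theta+L\delta)\le\lambda^{-1/2}a(\theta)$. Now the left side of \eqref{blur} is at most $\one_{G_i}(x,y)g(x,y)$.

The second leg is treated in the same way, using the disjoint sets $Y^c$ and the coordinates $(e_{r_2},e_{r_3})$. The choices of $\theta$ and $\delta$ do not depend on the task. Lemma \ref{routes}, with $G=G_i$, completes the proof.
\end{proof}

\subsection{Large corrections}

A small set of rays can be taken anywhere. We will send them around the ball along lines which miss $B_r$.

\begin{lemma}\label{large}
For $0<r<r'$ there is $\kappa_*(r,r')>0$, homogeneous of degree $d-1$ in $(r,r')$, with the following property. Consider a task with $X^c,Y^c\subset\cL_r$ and $\sum\mu(X^c)\le\kappa_*(r,r')$. There are layers in $Z(r,r')$ which perform it and act on $G=(\cL\setminus\cL_r)\cup\bigcup_c(X^c\cup Y^c)$, with arbitrarily small error.
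\end{lemma}

\begin{proof}
Homogeneity follows by scaling, so we fix $r$ and $r'$. Let
\begin{align*}
r_k=r+\frac{r'-r}3\Big(1+\frac kN\Big),\qquad\gamma=N^{-3/4}.
\end{align*}
Consider points $x,y$ with $|x|=r_k$ and $|y|=r_{k+1}$ which subtend an angle $\varphi\in[\gamma,5\gamma]$ at the origin. For large $N$ we have $x\cdot(y-x)=r_k(r_{k+1}\cos\varphi-r_k)>0$, because $\gamma^2=o(1/N)$. The line through $x$ and $y$ has distance $r_kr_{k+1}\sin\varphi/|x-y|=r_k(1+o(1))>r$ from the origin, because $1/N=o(\gamma)$. Fix $N$ so large that these statements hold and $(N-3)\gamma\ge\pi$. The density $g$ is bounded away from zero on these pairs $(x,y)$. From now on, implied constants depend only on $r$ and $r'$.

Given points $x_i$ and $x_j$ on spheres $i$ and $j$, with $n=j-i\ge N-3$, we define a \emph{random chain} between them. The interval $[2n\gamma,4n\gamma]$ contains a number congruent modulo $2\pi$ to the angle between the points. So we can go from one direction to the other along a great circle in $n$ equal steps, of angle between $2\gamma$ and $4\gamma$. We do this in a measurable way, placing the intermediate points on the intermediate spheres. Then we move each of them, independently, to a uniform point of the cap of angular radius $\gamma/2$ around it. All angles are now in $[\gamma,5\gamma]$.

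Suppose that $\sum\mu(X^c)\le\kappa$. The rays may be concentrated near a few points of the first or the last sphere, and in this case we have to let them spread. Let $\Sigma$ be the part of the sphere $|x|=r_1$ where the density of $e_{r_1}[\bigcup X^c]$ exceeds $\sqrt\kappa$. Define $\Sigma'$ in the same way for $e_{r_N}[\bigcup Y^c]$. Both sets have area at most $\sqrt\kappa$.

The measure $\pi^c$ has mass $\mu(X^c)$ and is defined as follows. Choose $\ell\in X^c$ and $\ell'\in Y^c$ uniformly and independently. Let $x_1=e_{r_1}(\ell)$ and $x_N=e_{r_N}(\ell')$. If $x_1\in\Sigma$, let $x_2=e_{r_2}(\ell)$. If $x_N\in\Sigma'$, let $x_{N-1}=e_{r_{N-1}}(\ell')$. Fill in the remaining points with a random chain.

Under $\sum\pi^c$, the first and the last point of the chain have densities $O(\sqrt\kappa)$. On spheres $1$ and $N$ this holds by the definition of $\Sigma$ and $\Sigma'$. On sphere $2$ the density at $y$ is at most $\int_\Sigma g(x,y)\,dx$, and sphere $N-1$ is similar. Given the two ends, the intermediate points are independent and have bounded densities. So the legs which belong to chains have density $O(\sqrt\kappa)$ with respect to $\mu$, and they lie outside $\cL_r$. The remaining first legs are lines $\ell$, and their distribution is at most $\mu$ restricted to $\bigcup X^c$. The same goes for the remaining last legs and $\bigcup Y^c$. Thus Lemma \ref{routes} applies if $\kappa$ is small enough.
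\end{proof}

The two kinds of corrections together perform the whole task. It is essential that $\eta$ below can be chosen after $\eps$ and $\delta$.

\begin{proposition}\label{steering}
For $0<r<r'$ there is $\kappa(r,r')>0$, homogeneous of degree $d-1$, and for all $\rho\in(0,r]$ and $\eps>0$ there is $\delta>0$, such that the following holds. Consider a task with $X^c\subset\cL_r$ and $Y^c\subset\cL_\rho$. Call $c$ \emph{easy} if $X^c\cup Y^c$ is a subset of $\cL_\rho$ of diameter at most $\delta$. Suppose that the other sets $X^c$ have total measure at most $\kappa(r,r')$. Then for every $\eta>0$ there is a layer in $Z(r,r')$ which performs the task with error $\eta$ and for which, outside a set of measure $\eps$,
\begin{enumerate}[(i)]
\item if $c$ is easy and $\ell\in X^c$, then the track of $\ell$ lies within $\eps$ of $\ell$;
\item lines in $\cL_r\setminus(\cL_\rho\cup\bigcup X^c)$ are untouched.
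\end{enumerate}
\end{proposition}

\begin{proof}
Let $r''=(r+r')/2$ and $\kappa=\kappa_*(r'',r')/2$. We may assume that $\eta<\eps$. Apply Lemma \ref{small} in $Z(r,r'')$ to the easy colors, with $\min(\eps,\kappa)$ in place of $\eps$. This determines $\delta$. Put $\wt X^c=\wt Y^c=\emptyset$ for the other colors. Choose the layer $M'$ in that lemma so that all its exceptional lines lie in a set $E$ with $\mu(E)<\eta/2$.

Let $X_*^c=U_{M'}(X^c\setminus(\wt X^c\cup E))\subset\cL_r$, and choose $Y_*^c\subset Y^c\setminus\wt Y^c$ of the same measure. The total measure is at most $2\kappa$. Lemma \ref{large} gives a layer $M''$ in $Z(r'',r')$ for the task $(X_*^c,Y_*^c)$, whose exceptional lines have measure less than $\eta/2$.

Suppose that $\ell\notin E$, and that $\ell$ is in some $\wt X^c$ or is as in (ii). Then $U_{M'}\ell$ belongs to $\cL_r$. It is in none of the sets $X_*^{c'}$, by injectivity. It is in none of the sets $Y_*^{c'}$, because it lies in $\wt Y^c$ or outside $\cL_\rho$. So it is untouched by $M''$, unless it is exceptional. Therefore $M'\cup M''$ performs the task with error $\eta$, and (i) and (ii) hold outside a set of measure $\eps+\eta<2\eps$. Since $\eps$ is arbitrary, the proposition follows.
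\end{proof}

\section{The onion}\label{onion}

In this section we prove Theorem \ref{coating} and the sufficiency in Theorem \ref{sundial}, which contains Theorem \ref{cloak}. We will give each end of a ray a destination, which is a line. The destinations of the two ends will be related by $J=T\iota$. Each new layer brings the rays much closer to their destinations. It also spoils a few rays; their destinations are handed to other rays, which are dealt with by the later layers.

A measure preserving involution without fixed points has a measurable fundamental domain. Hence an invariant set has invariant subsets of every smaller measure. By the isomorphism theorem for nonatomic standard measure spaces, any two such involutions on sets of lines of equal measure, finite or infinite, are conjugate by a measure preserving bijection.

We treat both theorems at once, with the following parameters.

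\emph{Case I} (Theorem \ref{sundial}). Let $R=\infty$, $\cD=\cL$ and $F_0=K\subset B_{r_0}$. By homogeneity, we can choose $r_{n+1}\ge2r_n$ so large that $\kappa(r_{n+1}/2,r_{n+1})\ge\mu(\cL_{r_n})$. Let $\rho_n=s_n=r_{n+1}/2$.

\emph{Case II} (Theorem \ref{coating}). Let $R=1$, $\cD=\cL_\rho$, $r_n=1-2^{-n}(1-\rho)$, $\rho_n=\rho$ and $s_n=r_n$.

In both cases let $\kappa_n=\kappa(s_n,r_{n+1})$. Let $\delta_n\le2^{-n}$ be given by Proposition \ref{steering} for $(\rho,r,r',\eps)=(\rho_n,s_n,r_{n+1},2^{-n})$. All these numbers are fixed before any layer is built.

\subsection{Adding the layers}

We will construct finite systems $F_n\subset B_{r_n}$, sets $A_n$ invariant under $J_n=J_{F_n}$, and measure preserving bijections $\psi_n:A_n\to\cD$ such that
\begin{align}\label{dest}
\psi_nJ_n=J\psi_n\quad\text{on }A_n .
\end{align}
We will have $A_n=\cL$ in Case I and $A_n\subset\cL_{r_n}$ in Case II. The line $\psi_n\ell$ is the destination of $\ell$. At stage $n$, we call $\ell\in A_n$ \emph{active} if $\ell$ and $\psi_n\ell$ belong to $\cL_{r_n}$. We call it \emph{near} if it is active, $\ell\in\cD$ and $|\ell-\psi_n\ell|\le\delta_n/2$. We also require that
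\begin{align}\label{budget}
\mu(\{\ell:\ell\text{ is active but not near}\})\le\kappa_n .
\end{align}
In Case I this holds automatically, and $\psi_0$ can be any conjugacy between $J_0$ and $J$.

In Case II let $A_0=\cL_\rho$. Divide $\cL_\rho$ into finitely many cells $C_i$ of diameter at most $\delta_0/2$, with null boundaries. Let $E$ be the set of $\ell\in\cL_\rho$ for which $J_0\ell$ and $J\ell$ lie in different cells. By \eqref{close}, $\mu(E)$ is at most $\delta$ plus the measure of the $\delta$-neighborhood of the boundaries. So $\mu(E)\le\kappa_0$ for a suitable $\delta$ depending only on $\rho$ and $d$. This is the $\delta$ of the theorem.

Let $P_{ij}=C_i\cap J_0C_j$ and $P'_{ij}=C_i\cap JC_j$. For $i<j$, let $\psi_0$ map a subset of $P_{ij}$ of measure $\min(\mu(P_{ij}),\mu(P'_{ij}))$ onto a subset of $P'_{ij}$. Extend it by \eqref{dest} to the corresponding subset of $P_{ji}$. For $i=j$, conjugate invariant subsets of that measure. So far $\psi_0$ preserves the cells. What is left on the two sides is a pair of invariant sets of equal measure, at most $\mu(E)$, and we conjugate them arbitrarily. Then \eqref{budget} holds for $n=0$.

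Suppose that stage $n$ is complete. Divide the active lines into finitely many sets $X^c$, each consisting only of near lines or only of other lines, so that $X^c$ and $Y^c=\psi_nX^c$ have diameters at most $\min(\delta_n/4,\delta_{n+1}/2)$. Colors of near lines are easy. By \eqref{budget}, Proposition \ref{steering} gives a layer $M_n$ in $Z(s_n,r_{n+1})$ which performs this task with error
\begin{align*}
\eta_n=\tfrac12\min(2^{-n},\kappa_{n+1}).
\end{align*}
Let $F_{n+1}=F_n\cup M_n$ and $U_n=U_{M_n}$. Let $E_n\subset\cL_{r_{n+1}}$ be the union of the exceptional set for the task and its image under $J_n$. Then $\mu(E_n)\le2\eta_n$. By \eqref{conj},
\begin{align}\label{conjn}
J_{n+1}U_n=U_nJ_n\quad\text{on }\cL\setminus E_n .
\end{align}

Define $\psi_{n+1}=\psi_nU_n^{-1}$ on $U_n(A_n\setminus E_n)$. The unused destinations form a $J$-invariant set of measure $\mu(A_n\cap E_n)$. The complement of $U_n(\cL\setminus E_n)$ is a $J_{n+1}$-invariant subset of $\cL_{r_{n+1}}$ of measure $\mu(E_n)$. Choose in it an invariant set of measure $\mu(A_n\cap E_n)$; in Case I this is all of it. Map this set onto the unused destinations by a conjugacy. This defines $A_{n+1}$ and $\psi_{n+1}$, and \eqref{dest} holds.

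If $\ell\in X^c\setminus E_n$ then $U_n\ell$ and its destination both lie in $Y^c$. Hence
\begin{align}\label{near}
\ell\notin E_n\text{ is active at stage }n\quad\Longrightarrow\quad U_n\ell\text{ is near at stage }n+1 .
\end{align}
In Case II all lines in $A_n$ are active. So the lines of $A_{n+1}$ which are not near have measure at most $2\eta_n\le\kappa_{n+1}$. This proves \eqref{budget} and completes the induction. Since $\mu(A_{n+1})=\mu(\cD)$, it also shows that $\mu(A_{n+1}\triangle\cD)\le4\eta_n$ in Case II.

We let $F=\bigcup_nF_n$. This is a system in $B_R$.

\subsection{The limit}

\begin{proof}[Proof of Theorem \ref{coating} and of sufficiency in Theorem \ref{sundial}]
In Case II, extend $\psi_n$ to a measure preserving bijection of $\cL$ which is the identity outside $A_n\cup\cD$. In both cases $\psi_n$ preserves $\cL_R$.

Let $\cN_n$ be the smallest $J_n$-invariant set which contains $E_n$ and the exceptional set for (i) and (ii) in Proposition \ref{steering}. In Case II we require that it also contain $A_n\triangle\cD$, $U_n^{-1}(A_{n+1}\triangle\cD)$ and $\cL_{r_{n+1}}\setminus\cL_{r_n}$. Then $\sum\mu(\cN_n)<\infty$, and
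\begin{align}\label{keep}
\psi_{n+1}U_n\ell=\psi_n\ell\qquad\text{for }\ell\notin\cN_n .
\end{align}
For $\ell\in A_n$ this is the definition of $\psi_{n+1}$. A line outside $A_n\cup\cN_n$ is not in $\cD$, so it is untouched by $M_n$, and it is fixed by $\psi_n$ and $\psi_{n+1}$.

For $\xi\in\cL_R$ write $\ell_n=\psi_n^{-1}\xi$. Let
\begin{align*}
\Xi_n=\{\xi\in\cL_R:\ \ell_n\in\cL_{r_n},\ \ell_m\notin\cN_m\text{ for all }m\ge n\}.
\end{align*}
By the Borel--Cantelli lemma and \eqref{keep}, for almost every $\xi$ we have $\ell_m\notin\cN_m$ and $\ell_{m+1}=U_m\ell_m$ for all large $m$. Recall that $U_m$ maps $\cL_{r_{m+1}}$ into itself and fixes all other lines. It follows that the sets $\Xi_n$ increase, and that their union has full measure in $\cL_R$.

For $\xi\in\Xi_n$, let $\gamma_\xi$ be the ray of $F$ which leaves $B_{r_n}$ along $\ell_n$. It is transmitted by all the later layers. So it escapes, and for each $m\ge n$ it leaves $B_{r_m}$ for the last time along $\psi_m^{-1}\xi$. In particular, $\gamma_\xi$ does not depend on $n$, and $\xi\mapsto\gamma_\xi$ is injective and takes $\mu$ to $\nu$.

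Almost every escaping ray has this form. Indeed, any other escaping ray which meets $B_{r_n}$ leaves it for the last time along a line of $\cL_{r_n}\setminus\psi_n^{-1}\Xi_n$. This set has measure at most $\sum_{m\ge n}\mu(\cN_m)$, which tends to $0$, while the corresponding sets of rays increase with $n$.

The outgoing line of $\gamma_\xi$ is $\xi$. If $\xi\in\cD$ then $\ell_m$ is active for large $m$, and hence near for large $m$, by \eqref{near}. Its track in $M_m$ then lies within $2^{-m}+\delta_m/2$ of $\xi$, by Proposition \ref{steering} (i). If $\xi\notin\cD$ then, for large $m$, the line $\ell_m$ equals $\xi$ and is untouched.

Finally, let $\xi\in\Xi_n$ and $\xi'=\psi_nJ_n\ell_n$. The sets $\cN_m$ are $J_m$-invariant, so \eqref{conjn} and \eqref{keep} show that $\psi_m^{-1}\xi'=J_m\ell_m$ for all $m\ge n$, and that $\xi'\in\Xi_n$. By the meaning of $J_n$, the ray $\gamma_{\xi'}$ is the reversal of $\gamma_\xi$. So $\gamma_\xi$ has the incoming line $\iota\xi'$, and $F$ is complete. For $\xi\in\cD$ we have $\xi'=J\xi$, by \eqref{dest}. Thus
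\begin{align*}
S_F(\iota J\xi)=\xi=J^2\xi=T(\iota J\xi),
\end{align*}
that is, $S_F=T$ on $\cD$.
\end{proof}

\begin{remark}\label{extras}
(i) The proof shows that $\psi_n^{-1}\xi\to\xi$ almost everywhere. So the unitary operators on $L^2(\cL)$ induced by $\psi_n^{-1}$, and their inverses, converge strongly to the identity. In Case II extend $J$ by $\iota$ outside $\cD$. The operators induced by $\psi_n^{-1}J\psi_n$ then converge strongly to the one induced by $J$. In view of \eqref{dest}, $S_{F_n}\to T$ locally in measure on $\cD$, and hence almost everywhere along a subsequence. Note that $F_n=F\cap B_{r_n}$.

(ii) At the end of the proof of Proposition \ref{exchange}, we may thicken the discs to disjoint solid ellipsoids. Almost every transmitted ray has finitely many transversal reflections at interior points of discs, so its track converges as the thickness goes to $0$. By \eqref{sets}, the proposition remains true for thin ellipsoids. The later steps use the mirrors only through this proposition. Hence Theorems \ref{cloak}--\ref{coating} hold with ellipsoids in place of discs. In particular, a locally finite family of strictly convex scatterers can have the identity as its scattering map.
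\end{remark}

\begin{proof}[Proof of Corollary \ref{cor}]
(i) Choose $\rho$ with $\mu(\cL_1\setminus\cL_\rho)<\eps/2$, and let $\delta$ be as in Theorem \ref{coating}. Divide $\cL_\rho$ into finitely many sets of diameter less than $\delta/2$. By Lemma \ref{pure}, each splits into two halves with the same exit distribution at radius $\rho$. Exchange all these pairs in turn, by Proposition \ref{exchange}. We get a layer $F_0\subset B_\rho$ whose map $U$ satisfies $0<|U\ell-\ell|<\delta/2$ on $\cL_\rho$, outside a set of arbitrarily small measure. Lines with $U\ell\neq\ell$ meet $F_0$. By \eqref{conj} for the empty system, $S_{F_0}(\iota U\ell)=U\iota\ell$. So \eqref{close} holds with $T=\mathrm{id}$, and Theorem \ref{coating} applies.

(ii) Shrink the space by the factor $R$. Then $S_K$ and $T$ differ from the identity only on sets of measure $O(R^{1-d})$. Apply Theorem \ref{coating}, with $F_0$ consisting of the shrunken body.
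\end{proof}

\section{What mirrors cannot do}\label{limits}

\begin{proof}[Proof of necessity in Theorem \ref{sundial}]
Let $F$ be complete. Reversal of rays preserves $\nu$, because the flux of a set of rays at their first entry into $B_r$ equals its flux at their last exit. Identify rays with their outgoing lines. Then reversal becomes the map $S_F\iota$, which is therefore a measure preserving involution. A ray which coincides with its reversal has a perpendicular reflection, and such rays form a null set.
\end{proof}

\begin{proof}[Proof of Proposition \ref{nogo}]
(i) There are countably many finite sequences of mirrors, so we fix one. Let $\sigma$ be the composition of the corresponding reflections. If a ray with this itinerary is $w+tv$ before the first reflection, then it is $\sigma(w+tv)$ after the last one. If $\sigma$ were the identity, the ray would join two distant points in a time equal to their distance, and so it would be straight. Hence $\sigma$ is not the identity. The directions of the lines fixed by $\sigma$ then lie in a proper subspace, so these lines form a null set.

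(ii) This is the phase volume argument of \cite{PR1}. The integral of the lengths of the escaping rays with respect to $\nu$ is at most the volume of the phase space over $B_R$. That volume equals the integral of the lengths of the chords of $B_R$ with respect to $\mu$. If $S_F=\mathrm{id}$ then each ray joins the endpoints of its chord. So almost every ray is straight, almost every line misses $F$, and $F$ is empty.

(iii) If $\ell$ crosses $H\cap B_R$ and $S_F\ell=\ell$, then the corresponding ray joins points on opposite sides of $H$. So it crosses $(H\cap B_R)\setminus\operatorname{int}K$. By conservation of flux, the measure of such rays is at most the measure of the lines which meet this set. We subtract from the measure of all lines meeting $H\cap B_R$ and obtain the claim.
\end{proof}

\end{document}
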